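\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\D}{\operatorname{D}}
\newcommand{\R}{\operatorname{R}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Imp}{\mathsf{Improve}}
\newcommand{\Spl}{\mathsf{Split}}
\DeclareMathOperator{\tr}{tr}

\title{Polynomial-Time Approximation and Derandomization\\
of Constant-Round Communication Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finding an optimal communication protocol from a truth table is NP-hard, even
with three messages. We show that for every fixed number $\rho$ of messages, a
protocol within a polynomial of the optimum can be found efficiently. If a total
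Boolean matrix has a deterministic $\rho$-message protocol of cost $k$, our
deterministic polynomial-time algorithm finds one of cost $k^{O_\rho(1)}$, with
the same number of messages and the same starting player.

The algorithm also competes with randomized protocols. If a matrix of rank $r$
has a bounded-error $\rho$-message protocol of cost $k$, it finds a deterministic
$\rho$-message protocol of cost $(k+\log r)^{O_\rho(1)}$. Thus the
Gavinsky--Lovett derandomization of low-rank matrices needs no additional
message. It follows that for total functions, Las Vegas and deterministic
communication are polynomially equivalent at every fixed number of messages.
\end{abstract}

\section{Introduction}

Two players want to evaluate a Boolean matrix $M$. Alice holds a row, Bob holds
a column, and they may exchange $\rho$ messages in turn. Let $\D^\rho(M)$ be the
least number of bits that suffices for a deterministic protocol. We ask how well
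an algorithm that reads the whole matrix can design such a protocol.

The problem of computing communication complexity goes back to Yao~\cite{Yao}.
Hirahara, Ilango and Loff proved NP-hardness for a constant number of
messages~\cite{HIL21}, and later for unrestricted protocols~\cite{HIL25}.
Gaspers, He and Mackenzie proved the unrestricted result independently and
extended it to every fixed additive error~\cite{GHM}. These results leave room
for very different answers. An optimal protocol of cost $k$ might be only
slightly out of reach, or every protocol that can be found efficiently might
have cost exponential in $k$. For constant $\rho$ we rule out the second
possibility.

\paragraph{The challenge of keeping the rounds.}
The standard upper bounds for total functions are highly interactive. In the
argument of Nisan and Wigderson~\cite{NW95}, one player halves the rank, and only
then do the players learn which submatrix to work on next. This takes about
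$\log r$ stages on a matrix of rank $r$. Removing rounds afterwards can increase
the cost exponentially~\cite{NW93}. An algorithm that preserves $\rho$ must
therefore choose the first message so that it anticipates all these stages, on
every branch of the conversation.

\paragraph{Randomness and rank.}
The same difficulty arises without any limit on computation. Gavinsky and
Lovett~\cite{GL} turn a randomized protocol of cost $k$ into a deterministic one
of cost $O(k\log^2r)$, using the Nisan--Wigderson recursion. This leaves open
whether random bits can replace interaction on low-rank matrices. One
construction will settle both questions.

\paragraph{Output conventions.}
The receiver of the last message gives the answer, and the starting player is
fixed in advance. If instead the transcript must determine the answer, the last
speaker knows it before speaking. That model with $\rho+1$ messages therefore
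agrees with ours up to one bit.

\subsection{Results}

Let $\R^\rho(M)$ be the public-coin cost with error $1/3$. Let $\Z^\rho(M)$ be the
public-coin Las Vegas cost, where the protocol never errs and gives up with
probability at most $1/2$. The table lists the cost of the deterministic
$\rho$-message protocol that we obtain from each hypothesis.

\begin{center}\small
\begin{tabular}{lll}
\toprule
Hypothesis & Our cost & Earlier guarantee\\
\midrule
$\D^\rho\le k$ & $k^{O_\rho(1)}$, in polynomial time
 & $2^{O(k)}$, in polynomial time\\
$\R^\rho\le k$, rank $r$ & $(k+\log r)^{O_\rho(1)}$
 & $O(k\log^2r)$, rounds not preserved~\cite{GL}\\
$\Z^\rho\le k$ & $k^{O_\rho(1)}$
 & $k^{O(1)}$, rounds not preserved~\cite{DHPTU}\\
\bottomrule
\end{tabular}
\end{center}

\begin{theorem}[Round-preserving derandomization]\label{thm:main}
Fix $\rho\ge2$. Given a total Boolean matrix $M$ of real rank $r$, a
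deterministic polynomial-time algorithm outputs a deterministic $\rho$-message
protocol for $M$ of cost
\[
O_\rho\Bigl(\bigl(\R^\rho(M)+\log(r+2)\bigr)^{2^{\rho+2}}\Bigr).
\]
The exponent of the running time does not depend on $\rho$.
\end{theorem}

The rank term is necessary, as Equality shows. It disappears when we compare with
protocols that make no errors.

\begin{corollary}[Approximation]\label{cor:approx}
Fix $\rho\ge2$. Given a total Boolean matrix with $\D^\rho(M)=k$, the algorithm
outputs a $\rho$-message protocol of cost $O_\rho((k+1)^{2^{\rho+2}})$.
\end{corollary}

\begin{corollary}[Las Vegas protocols]\label{cor:LV}
For fixed $\rho\ge2$ and every total Boolean matrix,
$\D^\rho(M)\le(\Z^\rho(M)+2)^{O_\rho(1)}$.
\end{corollary}

Theorem~\ref{thm:main} also applies to every total function with a
polylogarithmic deterministic protocol, however many rounds that protocol uses,
because such a function has polylogarithmic log-rank. If it has a
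polylogarithmic randomized protocol with $\rho$ messages, then it has a
polylogarithmic deterministic one with $\rho$ messages.

\subsection{Proof dependencies}

Theorem~\ref{thm:main} and Corollary~\ref{cor:approx} are proved from elementary
linear algebra and probability. Corollary~\ref{cor:LV} uses one theorem
of~\cite{DHPTU}, stated where it is applied. The proofs have not been
machine-checked.

\section{Technical overview}

We start with $\rho$ empty messages and lengthen them until the protocol is
correct. A potential measures the remaining work. At a leaf it is essentially the
rank of the remaining submatrix. At an inner node it is the sum of high powers of
the children's potentials. Because the powers are high, it pays to split one
child into many children, each with slightly smaller potential.

\paragraph{How an early message helps.}
Suppose Alice has just spoken. She can help by announcing that her input lies in
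some set $Z$. Consider the nodes reached after her next message. At such a node,
her possible inputs may be too varied to be covered by a few sets of smaller
potential. After the restriction to $Z$, a cover may exist. If this happens at a
constant weighted fraction of these nodes, the potential drops by a constant
factor. The search for $Z$ thus calls itself two levels further down.

\paragraph{Failure gives a hard distribution.}
We search for $Z$ greedily. Each later node absorbs some of the inputs that
obstruct it, up to a capacity proportional to its weight. The total capacity
slightly exceeds the available mass, so a constant fraction of the nodes never
fill up. Any inputs left at the end obstruct none of those nodes, and they form
$Z$.

If almost nothing is left, we have decomposed the input distribution into one
obstruction for each later node. We repeat the search on each part. A short
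message cannot remain informative about the part chosen at every repetition. At
some point, therefore, the message says little about which later node matters.
This is the situation needed for round elimination.

\paragraph{The last two messages.}
At the bottom we need a large set of inputs whose vectors have low dimension in
many spaces at once. Suppose such a set exists. We make the vectors nearly
isotropic and reweight them by their squared inner products with one vector.
For a suitable choice, this multiplies the density of the unknown set by a
constant. A density cannot exceed one, so after few steps the attempt to make the
vectors isotropic exposes a set of low dimension. If neither player finds such a
set, every large rectangle contains errors. This starts the round elimination.

\section{Related work}

\paragraph{Hardness and algorithms.}
Kushilevitz and Weinreb~\cite{KW} gave cryptographic hardness of approximation
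for unrestricted protocols. For constant rounds, \cite{HIL21} proves hardness of
approximating the number of leaves, and additive hardness for the number of bits
with three messages. On the algorithmic side, a matrix of cost $k$ has at most
$2^{2^k}$ distinct rows, so sending the row is an exponential approximation.
Mackenzie~\cite{Mac} gives an algorithm for unrestricted protocols whose time is
doubly exponential in the target cost. Bedaywi, Emmons, Haghtalab and
Russell~\cite{BEHR} efficiently find protocols of cost $2^{O(k)}$ for general
communication games. They show that an exponential loss is necessary there
unless $\mathsf P=\mathsf{NP}$.

\paragraph{Derandomization.}
With unrestricted rounds, Las Vegas and deterministic communication are
polynomially equivalent for private coins~\cite{AUY} and for public
coins~\cite{DHPTU}. With one message, the inequality in Theorem~\ref{thm:main}
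follows from the VC-dimension bound of Kremer, Nisan and Ron~\cite{KNR} and the
Sauer--Shelah lemma. We know of no earlier round-preserving result for general
$\rho$.

\paragraph{Ingredients of the proof.}
The rank inequality~\eqref{eq:rank} and the greedy covering come
from~\cite{NW95}. The removal of rare errors in Lemma~\ref{lem:RE} adapts an
argument of~\cite{GL}. Round elimination is due to Miltersen, Nisan, Safra and
Wigderson~\cite{MNSW}. Conditioning repeatedly until little information remains
is familiar from correlation rounding~\cite{BRS}. The appendix uses a regularized
form of Forster's isotropic position~\cite{For}, which Hardt and
Moitra~\cite{HM} connected to subspace recovery. Its reweighting is in the spirit
of Barak, Kothari and Steurer~\cite{BKS}. We shorten candidate lists by
preserving moments, as in~\cite{KM,GHM}.

\paragraph{Reading guide.}
Section~\ref{sec:step} states the improvement step and derives all results from
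it. Section~\ref{sec:find} constructs the step, and Section~\ref{sec:RE} analyzes
its failure. The appendix contains the linear algebra.

\section{Preliminaries}

\subsection{Protocols and rank}

Each message is chosen from a prefix-free set determined by the earlier messages.
A message of at most $k$ bits therefore has at most $2^k$ values. Logarithms are
binary. A measure $\mu$ is a nonnegative weight function on a finite set, and
$|\mu|$ is its total mass.

We transpose $M$ if necessary so that the last speaker holds the row. We delete
repeated rows and columns, and let $n$ be the larger dimension. We may assume
$r\ge1$. Then $n\le2^r$.

For nonempty sets $S$ of rows and $T$ of columns, put
\[
\Delta(S,T)=\dim\operatorname{span}
\bigl\{(M(x,y)-M(x',y))_{y\in T}:x,x'\in S\bigr\}\le r.
\]
The column player can answer on $S\times T$ exactly when $\Delta(S,T)=0$. For
$S'\subseteq S$ and $T'\subseteq T$,
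\begin{equation}\label{eq:rank}
\Delta(S',T')=0\quad\Longrightarrow\quad
\Delta(S',T)+\Delta(S,T')\le\Delta(S,T).
\end{equation}
Indeed, restricting the space of differences to the coordinates $T'$ is a linear
map of rank $\Delta(S,T')$, and its kernel contains the differences from $S'$.

\subsection{Parameters}

Let $K$ be a sufficiently large absolute integer and $\gamma=10^{-4}$. The
construction takes an integer $\ell\ge\log(r+1)$, a guess for an upper bound on
$\R^\rho(M)$. Set
\begin{gather*}
k=K\ell^2,\qquad \kappa=\rho(k+5),\qquad \tau=2000\kappa,\\
\Lambda_0=\kappa,\qquad s_h=K\kappa\Lambda_h,\qquad p_{h+1}=Ks_h,\qquad
\Lambda_{h+1}=p_{h+1}\Lambda_h.
\end{gather*}
By induction $K^2\kappa\Lambda_h=(K\kappa)^{2^{h+1}}$, so
$\Lambda_\rho=O_\rho(\ell^{2^{\rho+2}})$. We also require $\ell\ge\ell_0(\rho)$,
chosen so that
\begin{equation}\label{eq:large}
16\tau\le2^\kappa,\qquad 3\Lambda_\rho\le2^\kappa,\qquad
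128(24\tau)^\rho<2^\ell.
\end{equation}
Such an $\ell_0$ exists because the left sides are polynomial in $\ell$.

\section{A reusable improvement step}\label{sec:step}

\subsection{Plans and their potential}

A plan is a protocol tree whose leaves need not determine the answer. Its owner
is the player who does not speak next.

\begin{definition}[Plans]
A \emph{plan} $\Pi$ has a height, an owner, a nonempty set $I(\Pi)$ of the owner's
inputs, and a nonempty set $O(\Pi)$ of the other player's inputs.

A plan of height $0$ is a \emph{leaf}. The row player owns it, and its potential
is $\Phi(\Pi)=\Delta(I(\Pi),O(\Pi))$.

A plan of height $h\ge1$ has children $C$ of height $h-1$, owned by the other
player. The sets $I(C)$ partition $O(\Pi)$, and $O(C)=I(\Pi)$. Its potential is
\[
\Phi(\Pi)=\sum_C\Phi(C)^{p_h}.
\]
If $\Phi(\Pi)>0$, the \emph{weight} of a child is $w(C)=\Phi(C)^{p_h}/\Phi(\Pi)$.
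\end{definition}

A plan of height $\rho$ and potential zero is a correct $\rho$-message protocol,
in which each message names a child. To \emph{restrict} $\Pi$ to a nonempty set
$Z\subseteq I(\Pi)$, intersect all of the owner's sets with $Z$ and delete the
subplans that become empty. This increases no potential.

A plan is \emph{bounded} if, for every $h\ge1$, each of its subplans of height $h$
satisfies
\begin{equation}\label{eq:bounded}
\sum_C\max\{\Phi(C),1/2\}^{p_h}\le2^{\Lambda_h}.
\end{equation}
A bounded plan of height $h$ has potential at most $2^{\Lambda_h}$ and at most
$2^{p_h+\Lambda_h}\le2^{2\Lambda_h}$ children.

\begin{definition}[Improvements]
Let $\Pi$ be bounded with $\Phi(\Pi)>0$. An \emph{improvement} of $\Pi$ on
$Z\subseteq I(\Pi)$ is a bounded plan $\Pi'$ of the same height with
$I(\Pi')=Z$, $O(\Pi')=O(\Pi)$ and $\Phi(\Pi')\le(1-\gamma)\Phi(\Pi)$.
\end{definition}

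Restricting an improvement gives an improvement. Potentials are integers, so any
family of at most $2^{2s_h}$ improvements $C'$ of a plan $C$ of height $h$
satisfies
\begin{equation}\label{eq:replace}
\sum_{C'}\max\{\Phi(C'),1/2\}^{p_{h+1}}
\le2^{2s_h}(1-\gamma)^{Ks_h}\Phi(C)^{p_{h+1}}
\le\tfrac12\Phi(C)^{p_{h+1}}.
\end{equation}
If their sets cover $I(C)$, we can make the sets disjoint and \emph{replace} $C$ by
these plans. This at least halves the contribution of $C$ to its parent, and the
whole plan stays bounded.

\begin{theorem}[Improvement or a lower bound]\label{thm:step}
There is a deterministic procedure $\Imp(\Pi,\mu)$, defined for bounded plans of
height $h<\rho$ and positive potential and for nonzero rational measures $\mu$ on
$I(\Pi)$, with the following properties.
\begin{enumerate}
\item[(i)] It either fails or returns an improvement on a set $Z$ with
$\mu(Z)\ge2^{-s_h}|\mu|$. Its running time is $2^{O(\Lambda_\rho)}$ times a fixed
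polynomial in $n$ and the encoding length of $\mu$.
\item[(ii)] Suppose $\Pi$ has height $\rho-1$. If the procedure fails on some
measure for $\Pi$, and on some measure for each child of $\Pi$ of positive
potential, then $\R^\rho(M)>\ell$.
\end{enumerate}
\end{theorem}

\subsection{Iteration}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To \emph{cover} a plan of height $h$, repeatedly call $\Imp$ on the counting
measure of the owner's inputs that are not yet covered. Either some call fails,
or we cover all inputs with at most $2^{s_h}\ln n+1\le2^{2s_h}$ improvements.
Here we use $\ln n\le r\le2^\kappa$.

Start with the plan of height $\rho$ for $M$ in which every inner node has one
child. It is bounded because $r\le2^{\Lambda_0}$. While the root has a child $\Pi$
of positive potential, try to cover $\Pi$ and each of its children of positive
potential. If any attempt succeeds, perform that replacement. If all fail, stop.
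By Theorem~\ref{thm:step}(ii), this happens only if $\R^\rho(M)>\ell$.

Each replacement strictly decreases the root's potential, so there are at most
$2^{\Lambda_\rho}$ of them. For $\ell\ge\R^\rho(M)$ we therefore obtain a correct
protocol of cost at most $\sum_h2\Lambda_h\le4\Lambda_\rho$. For every $\ell$ the
running time is $2^{O(\Lambda_\rho)}n^{O(1)}$.

Try the admissible values of $\ell$ in increasing order, as long as
$\Lambda_\rho\le\log n$. This takes polynomial time. If none succeeds, let the
first player send her input and let the remaining messages carry the answer.
That protocol costs at most $\lceil\log n\rceil+\rho$. It is used only if
$\log n<\Lambda_\rho$ at
$\ell=\max\{\ell_0,\lceil\log(r+1)\rceil,\R^\rho(M)\}$. In both cases the cost is
$O_\rho(\Lambda_\rho)$ at this value of $\ell$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:approx} and~\ref{cor:LV}]
A deterministic protocol partitions $M$ into at most $2^{\D^\rho(M)}$ rectangles of
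rank at most one. Hence $\log r\le\D^\rho(M)$, and
Corollary~\ref{cor:approx} follows from $\R^\rho\le\D^\rho$.

Davis, Hatami, Pires, Tao and Usmani~\cite{DHPTU} prove that a total Boolean
matrix with a public-coin zero-error protocol of expected cost $c$ has a
deterministic protocol of cost $(c+2)^{O(1)}$, with unrestricted rounds. Repeating
a Las Vegas protocol until it answers gives $c=O(\Z^\rho(M)+1)$. Thus
$\log r\le(\Z^\rho(M)+2)^{O(1)}$. Guessing instead of giving up shows
$\R^\rho\le\Z^\rho$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Finding improvements}\label{sec:find}

We define $\Imp$ by recursion on the height. A probability measure is
\emph{stuck} for $\Pi$ if $\Imp$ fails on some multiple of it. For each stuck
measure we fix one such run and rescale its data to total mass one.

\subsection{The last two messages}

The next lemma is proved in Appendix~\ref{app:linear}.

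\begin{lemma}[Large sets of low dimension]\label{lem:linear}
Let $\Lambda\ge\kappa$, and let $\mu$ be a nonzero rational measure on at most $n$
points. Let $q_i\ge2^{-\Lambda}$ be rational weights summing to one. For each $i$,
let $v_i$ map the points to $\{0,\pm1\}^{n+1}$, with image spanning dimension
$d_i\in[1,2^\kappa]$. Define
\[
\varphi(A)=\sum_iq_i\,\frac{\dim\operatorname{span}v_i(A)}{d_i}.
\]
A deterministic algorithm either finds a set $Z$ with $\varphi(Z)\le0.92$ and
$\mu(Z)\ge2^{-O(\kappa\Lambda)}|\mu|$, or fails. If it fails, then
$\varphi(A)>3/4$ whenever $\mu(A)\ge2^{-\kappa}|\mu|$. Its running time is
$2^{O(\kappa^2\Lambda)}$ times a polynomial in the input length.
\end{lemma}

For a leaf $\Pi$, apply the lemma with $\Lambda=\Lambda_0$ and the single map
$v(x)=(1,(M(x,y))_{y\in O(\Pi)})$. A nonempty set $A$ spans dimension
$\Delta(A,O(\Pi))+1$. Restricting to the returned set is therefore an improvement.
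If $\mu$ is stuck, then
\begin{equation}\label{eq:stuck0}
\mu(A)\ge2^{-\kappa}\quad\Longrightarrow\quad
\Delta(A,O(\Pi))+1>\tfrac34(\Phi(\Pi)+1).
\end{equation}

At height one, the owner holds a column. Use $\Lambda=\Lambda_1$ and one map for
each child $C$ of positive potential. Give it weight $w(C)$, fix a row
$x_C\in I(C)$, and put $v_C(y)=(M(x,y)-M(x_C,y))_{x\in I(C)}$. A set $A$ spans
dimension $\Delta(I(C),A)$ under this map. Restriction to $Z$ leaves potential at
most $\varphi(Z)\Phi(\Pi)$, so it is again an improvement. If $\mu$ is stuck, then
\begin{equation}\label{eq:stuck1}
\mu(A)\ge2^{-\kappa}\quad\Longrightarrow\quad
\sum_{C:\,\Phi(C)>0}w(C)\,\frac{\Delta(I(C),A)}{\Phi(C)}>\frac34.
\end{equation}
In both cases $\mu(Z)\ge2^{-s_h}|\mu|$ when $K$ is large enough.

\subsection{Earlier messages}

Let $\Pi$ have height $h\ge2$. An \emph{item} is a grandchild $G$ of positive
potential. It has the same owner as $\Pi$, and $I(G)\subseteq I(\Pi)$. If $C$ is its
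parent, put $q_G=w(C)w(G)$. These numbers sum to one, and each is at least
$1/\Phi(\Pi)\ge2^{-\Lambda_h}$. Set $\delta=10^{-3}$ and
$\xi=2^{-\Lambda_h-2\kappa}$.

The procedure $\Spl(m)$ takes a nonzero measure $m$ on $I(\Pi)$. It maintains a
residual measure $u$, initially $m$, and processes each item $G$ as follows.
\begin{enumerate}
\item Put $W=I(G)$. While $u(W)>\xi|m|$ and $\Imp(G,u|_W)$ succeeds, record the
improvement and remove its set from $W$.
\item If $u(W)\le\xi|m|$, set $u$ to zero on $W$ and put $m_G=0$.
\item Otherwise the last call failed. If $u(W)\le(1+2\delta)q_G|m|$, move all of
$u|_W$ from $u$ to $m_G$. If not, move $\theta\,u|_W$, where $\theta$ is a multiple
of $2^{-2\Lambda_h}$ chosen so that
\[
(1+\delta)q_G|m|\le|m_G|\le(1+2\delta)q_G|m|.
\]
\end{enumerate}
Such a $\theta$ exists because $2^{-2\Lambda_h}\le\delta q_G$. Call $G$
\emph{cleared} if $u$ vanishes on $W$ after these steps.

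\begin{lemma}\label{lem:split}
If the final residual $u$ is nonzero, the recorded improvements yield an
improvement of $\Pi$ on its support.
\end{lemma}

\begin{proof}
Let $Z$ be that support. For a cleared item $G$, the recorded sets cover
$Z\cap I(G)$. By~\eqref{eq:large}, their number is at most
\[
2^{s_{h-2}}\ln(1/\xi)+1\le2^{s_{h-2}+\kappa}+1\le2^{2s_{h-2}}.
\]
Restrict $\Pi$ to $Z$, using these improvements in place of each cleared item.
By~\eqref{eq:replace}, no sum in~\eqref{eq:bounded} increases, so the new plan is
bounded. If the cleared children of $C$ have total weight $e_C$, the potential of
$C$ is multiplied by at most $1-e_C/2$. The same is then true of its $p_h$th
power. So $\Phi(\Pi)$ is multiplied by at most
$1-\frac12\sum_{G\text{ cleared}}q_G$.

An uncleared item absorbs mass at least $(1+\delta)q_G|m|$. The uncleared items
therefore have total weight at most $1/(1+\delta)$, and the factor is at most
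$1-\delta/(2+2\delta)\le1-\gamma$.
\end{proof}

We say that $\Spl(m)$ \emph{succeeds} if $|u|>2^{-2\kappa}|m|$ at the end.
Otherwise its outputs satisfy
\begin{equation}\label{eq:split}
\sum_Gm_G\le m,\qquad
|m|-\sum_G|m_G|\le2^{1-2\kappa}|m|,\qquad
|m_G|\le(1+2\delta)q_G|m|.
\end{equation}
Each nonzero $m_G$ has mass at least $\xi|m|$, and $m_G/|m_G|$ is stuck for $G$.

Now $\Imp(\Pi,\mu)$ applies $\Spl$ to $\mu$. It then applies $\Spl$ to every nonzero
output, regarded again as a measure on $I(\Pi)$, and continues for $\tau$
generations. We call the measures that are split the \emph{states}. They have
depths $0,\dots,\tau-1$. If some split succeeds, the procedure returns the
improvement from Lemma~\ref{lem:split}. Otherwise it fails.

\begin{proof}[Proof of Theorem~\ref{thm:step}(i)]
Every state is dominated by $\mu$ and has mass at least $\xi^\tau|\mu|$. A returned
set therefore has mass at least $2^{-2\kappa}\xi^\tau|\mu|\ge2^{-s_h}|\mu|$.

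There are at most $2^{\Lambda_h}$ items, so a call at height $h\ge2$ makes
$2^{O(s_h)}$ recursive calls. Processing an item adds $O(\Lambda_h)$ bits to each
weight. Since $\sum_{h<\rho}s_h$ and $\kappa^2\Lambda_1$ are both
$O(\Lambda_\rho)$, the time bound follows from Lemma~\ref{lem:linear}.
\end{proof}

\section{Proof of the lower bound after failure}\label{sec:RE}

\subsection{A large set spreads over the later nodes}

Let $\mu$ be stuck for a plan $\Pi$ of height at least two. Fix
$A\subseteq I(\Pi)$ with $\alpha=\mu(A)\ge2^{-\kappa}$. For a state $m$, put
$\alpha_m=m(A)/|m|$. An item $G$ is \emph{thin} for $m$ if $m_G(A)<q_Gm(A)/2$. A
state with $m(A)>0$ is \emph{even} if its thin items have total $q$-weight at most
$1/16$. By~\eqref{eq:split}, an item that is not thin for such a state satisfies
\begin{equation}\label{eq:notthin}
m_G(A)/|m_G|\ge\alpha_m/3.
\end{equation}

\begin{lemma}\label{lem:spread}
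The even states with $\alpha_m\ge\alpha/8$ satisfy $\sum_mm(A)\ge\alpha/2$.
\end{lemma}

\begin{proof}
Suppose $m(A)>0$ and $m$ is not even. Put $b_G=m_G(A)/m(A)$, so that
$\sum_Gb_G\le1$. Then
\[
\sum_G\sqrt{q_Gb_G}\le1-\frac12\sum_G\bigl(\sqrt{q_G}-\sqrt{b_G}\bigr)^2
\le1-\frac{(1-2^{-1/2})^2}{32}\le1-0.0026.
\]
Together with~\eqref{eq:split}, this gives
\[
\sum_G\sqrt{|m_G|\,m_G(A)}\le(1-10^{-3})\sqrt{|m|\,m(A)}.
\]
Follow the tree of states and stop at the first even state on each branch. Since
$m(A)\le\sqrt{|m|\,m(A)}$, the measures that reach depth $\tau$ give $A$ total mass
at most $(1-10^{-3})^\tau\le e^{-2\kappa}\le\alpha/8$. The mass lost in the splits
is at most $\tau2^{1-2\kappa}\le\alpha/8$, by~\eqref{eq:split}
and~\eqref{eq:large}. The stopping states thus give $A$ mass at least $3\alpha/4$.
Their total mass is at most one, so those with $\alpha_m<\alpha/8$ account for at
most $\alpha/8$ of it.
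\end{proof}

\subsection{The hard distribution}

A \emph{position} $(\Pi,\mu,\nu)$ consists of a plan of height $h\ge1$, a stuck
measure $\mu$ for it, and stuck measures $\nu_C$ for some of its children. We
associate with it a measure $\eta$ on the entries of $M$:
\[
\eta(\Pi,\mu,\nu)=
\begin{cases}
\displaystyle\sum_Cw(C)\;\mu\times\nu_C,&h=1,\\[12pt]
\displaystyle\frac1\tau\sum_m|m|\sum_Cw(C)\;
\eta\bigl(C,\nu_C,(m_G/|m_G|)_G\bigr),&h\ge2.
\end{cases}
\]
Here $C$ ranges over the children for which $\nu_C$ is given, $m$ over the states,
and $G$ over the children of $C$ with $m_G\ne0$. The states at each depth have
total mass at most one, so $|\eta|\le1$. The definition does not refer to the
protocol whose error we will bound. Put
\[
\lambda_h=2^{-(\rho-h)(k+5)},\qquad c_h=\frac1{64r(24\tau)^{h-1}}.
\]

\begin{lemma}[Round elimination]\label{lem:RE}
Let $(\Pi,\mu,\nu)$ be a position of height $h\in[1,\rho-1]$. Let
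$A\subseteq I(\Pi)$ have $\mu(A)\ge\lambda_h$. Let $B\subseteq O(\Pi)$ and
$\beta\ge\lambda_h$, and suppose that the children with $\nu_C(B)\ge\beta$ have
total weight at least $3/4$. Consider a deterministic protocol on the inputs $A$
and $B$, with $h$ messages of at most $k$ bits each, started by the holder of $B$.
Its errors have $\eta$-measure at least $c_h\,\mu(A)\,\beta$.
\end{lemma}

\begin{proof}
The first message partitions $B$ into at most $2^k$ classes $B_e$. Call a class
\emph{large for $C$} if $\nu_C(B_e)\ge2^{-k-1}\beta$. If $\nu_C(B)\ge\beta$, the
large classes have total $\nu_C$-measure at least $\beta/2$.

\emph{Height one.} Here $A$ consists of columns and $B$ of rows. Suppose the errors
have measure less than $c_1\mu(A)\beta$. Let $\mathcal C$ be the set of children
with $\nu_C(B)\ge\beta$ for which the errors have $(\mu\times\nu_C)$-measure less
than $4c_1\mu(A)\beta$. By Markov's inequality, $\mathcal C$ has weight at least
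$1/2$.

For each $C\in\mathcal C$, some large class $B_e$ has error measure at most
$8c_1\mu(A)\nu_C(B_e)$. Let $S_C$ be the set of rows in $B_e\cap I(C)$ that are
answered wrongly on columns of measure at most $16c_1\mu(A)$. Then
\[
\nu_C(S_C)\ge\nu_C(B_e)/2\ge2^{-k-2}\lambda_1\ge2^{-\kappa}.
\]
Within one class the output depends only on the column. Two rows of the same set
$S_C$ therefore differ on a part of $A$ of measure at most
$32c_1\mu(A)=\mu(A)/(2r)$.

All these row differences, over all $C\in\mathcal C$, lie in the row space of $M$.
Choose at most $r$ of them that span the others, and delete their supports from
$A$. The remaining set $A'$ has $\mu(A')\ge\mu(A)/2\ge2^{-\kappa}$, and
$\Delta(S_C,A')=0$ for every $C\in\mathcal C$. Now~\eqref{eq:rank}
and~\eqref{eq:stuck0} give
\[
\Delta(I(C),A')\le\Phi(C)-\Delta(S_C,O(C))<\frac{\Phi(C)+1}4\le\frac{\Phi(C)}2
\qquad(C\in\mathcal C).
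\]
For the set $A'$, the sum in~\eqref{eq:stuck1} is thus at most
$\frac12\cdot\frac12+\frac12=\frac34$. This is impossible, since $\mu$ is stuck.

\emph{Height at least two.} Fix an even state $m$ with $\alpha_m\ge\mu(A)/8$. The
children whose thin items have total $w$-weight above $1/4$ have weight less than
$1/4$. So there is a set of children $C$ of weight at least $1/2$ for which
$\nu_C(B)\ge\beta$ and the items that are not thin have $w$-weight at least $3/4$.

Fix such a $C$ and a class $B_e$ that is large for it. After message $e$, the
protocol has $h-1$ messages left, and the holder of $A$ speaks next. Apply the
induction hypothesis to the position $(C,\nu_C,(m_G/|m_G|)_G)$, with
$B_e\cap I(C)$, $A$ and $\alpha_m/3$ in the roles of $A$, $B$ and $\beta$. Its
assumptions follow from~\eqref{eq:notthin} and
\[
\nu_C(B_e)\ge2^{-k-1}\lambda_h\ge\lambda_{h-1},\qquad
\alpha_m/3\ge\lambda_h/24\ge\lambda_{h-1}.
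\]
Different classes have disjoint sets of errors. Summing over the large classes,
the errors have measure at least $c_{h-1}(\beta/2)(\alpha_m/3)$ in that position.
Now sum over $C$ and $m$. Since $|m|\alpha_m=m(A)$, Lemma~\ref{lem:spread} bounds
the $\eta$-measure of the errors below by
\[
\frac1\tau\sum_mm(A)\cdot\frac12\cdot\frac{c_{h-1}\beta}6
\ge\frac{c_{h-1}\mu(A)\beta}{24\tau}=c_h\mu(A)\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}(ii)]
The failed runs give a position $(\Pi,\mu,\nu)$ of height $\rho-1$ in which $\nu_C$
is given for every child of positive weight. The owner of $\Pi$ is the starting
player.

Suppose $\R^\rho(M)\le\ell$. Run $K\ell$ copies of the protocol in parallel and take
the majority answer. This gives a $\rho$-message protocol of cost at most $k$ with
error at most $2^{-2\ell}$ on every input. Since $|\eta|\le1$, we can fix its coins
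so that its errors have $\eta$-measure at most $2^{-2\ell}$.

The first message partitions $I(\Pi)$. The classes of $\mu$-measure at least
$2^{-k-1}\ge\lambda_{\rho-1}$ have total measure at least $1/2$. Apply
Lemma~\ref{lem:RE} to each of them, with $B=O(\Pi)$ and $\beta=1$. The errors have
$\eta$-measure at least $c_{\rho-1}/2$. By~\eqref{eq:large} and $r<2^\ell$, this
exceeds $2^{-2\ell}$, a contradiction.
\end{proof}

\section{Remaining approximation questions}

Our exponent doubles with each message. The length of an early message pays for
the number of later nodes twice: once in the number of improvements, and once in
the size of the set that each improvement covers. We do not know whether the
exponent can be made linear in $\rho$, or independent of it. In particular, our
bound gives no polynomial guarantee when $\rho$ grows with the input.

For fixed $\rho$, what is the least exponent attainable in polynomial time? The
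corresponding question without a time bound is also open: how large can
$\D^\rho(M)$ be in terms of $\R^\rho(M)+\log r$?

\appendix
\section{Finding large sets of low dimension}\label{app:linear}

We prove Lemma~\ref{lem:linear}. Put $\varepsilon=1/100$ and
$J=100\cdot2^{2\Lambda}$. Note that $q_i/d_i\ge2^{-2\Lambda}$ and that there are at
most $2^\Lambda$ indices $i$. The algorithm explores a tree of measures $m\le\mu$,
starting from $\mu$.

\paragraph{Filling one space.}
At a node $m$, start with the residual $u=m$ and process the indices in turn. Each
$u(z)$ will remain an integer multiple of $m(z)/J$. For index $i$, put
$b_i=1.1\,q_i|m|/d_i$ and abbreviate $v_z=v_i(z)$. Give every point with $u(z)>0$
and $v_z\ne0$ a coefficient $t_z$, initially $t^*=100(n+1)^{2(n+1)}$. Define
\[
H=\Bigl(\mathrm{Id}+\sum_zt_zv_zv_z^{\mathsf T}\Bigr)^{-1},\qquad
\sigma_z=t_z\,v_z^{\mathsf T}Hv_z.
\]
While some point has $b_i\sigma_z>u(z)$, multiply its coefficient by
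$1-\varepsilon$. This ends after polynomially many steps, because
$\sigma_z\le(n+1)t_z$.

Each step increases $H$ in the positive semidefinite order. It therefore leaves at
least a $1-\varepsilon$ fraction of the chosen $\sigma_z$, and decreases none of
the others. At the end $b_i\sigma_z\le u(z)$ for every $z$, and
$b_i\sigma_z\ge(1-\varepsilon)u(z)$ whenever $t_z<t^*$.

If $t_z<t^*$, set $m_i(z)=u(z)$. If $t_z=t^*$, let $m_i(z)$ be $b_i\sigma_z$ rounded
up to a multiple of $m(z)/J$. Set $m_i=0$ at all other points, and subtract $m_i$
from $u$. Let $E_i$ be the span of the vectors with $t_z=t^*$. Every point still in
the support of $u$ has $v_z\in E_i$.

The unit vectors $e_z=H^{1/2}v_z/\|H^{1/2}v_z\|$ satisfy
$\sum_z\sigma_ze_ze_z^{\mathsf T}=\mathrm{Id}-H$. Hence
\begin{equation}\label{eq:iso}
\sum_zm_i(z)\,e_ze_z^{\mathsf T}
\preceq\Bigl(\frac{b_i}{1-\varepsilon}+\frac{|m|}J\Bigr)\mathrm{Id}
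\preceq1.03\,b_i\,\mathrm{Id}.
\end{equation}
The integer matrix $\sum_{t_z=t^*}v_zv_z^{\mathsf T}$ has trace at most $(n+1)^2$,
and the product of its nonzero eigenvalues is a positive integer. Each of them is
therefore at least $100/t^*$. So $H^{-1}-\mathrm{Id}$ has at least $\dim E_i$
eigenvalues of size at least $100$, and
\[
|m_i|\ge b_i\tr(\mathrm{Id}-H)\ge(1-\varepsilon)\,b_i\dim E_i.
\]
Sum this over $i$ and use $\sum_i|m_i|\le|m|$. The support $Z$ of the final residual
satisfies
\[
\varphi(Z)\le\sum_iq_i\frac{\dim E_i}{d_i}\le\frac1{1.1\cdot0.99}\le0.92.
\]
If $|u|>\varepsilon2^{-\kappa}|m|$, the algorithm returns $Z$.

\paragraph{Branching.}
Otherwise put $j=300\Lambda$. For each nonzero $m_i$, compute a measure on a subset
$L_i$ of its support with the same total mass and the same weighted sum of
\[
\bigl(v_zv_z^{\mathsf T}/(v_z^{\mathsf T}Hv_z)\bigr)^{\otimes j}.
\]
These rational tensors lie in a space of dimension at most $d_i^{2j}$. By
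Carath\'eodory's theorem, in its linear-programming form, we can find such a
measure with $|L_i|\le d_i^{2j}+1$. For any symmetric matrix $S$, the function
$g(z)=e_z^{\mathsf T}Se_z$ is linear in
$v_zv_z^{\mathsf T}/(v_z^{\mathsf T}Hv_z)$. Thus
\begin{equation}\label{eq:list}
\max_{z\in L_i}g(z)^j\ge\frac1{|m_i|}\sum_zm_i(z)\,g(z)^j.
\end{equation}

For each $i$ and each $z_0\in L_i$, let $m'(z)$ be the rational number
$m_i(z)\langle e_z,e_{z_0}\rangle^2$, rounded down to a multiple of $m(z)/J$. Keep
$m'$ as a child of $m$ if $|m'|\ge2^{-3\Lambda}|m|$. Explore the tree to depth
$8\kappa$, and fail if no node returns a set.

The tree has $2^{O(\kappa^2\Lambda)}$ nodes, and each level adds $O(\Lambda)$ bits to
each weight. This gives the time bound. A returned set has $\mu$-measure at least
$\varepsilon2^{-\kappa-24\kappa\Lambda}|\mu|$, as required.

\paragraph{Some branch gains density.}
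Suppose $\varphi(A)\le3/4$. Let $m$ be a node that returns no set, scaled so that
$|m|=1$, and assume $\alpha=m(A)\ge2^{-\kappa}$. We show that some child has
$m'(A)/|m'|\ge1.1\alpha$.

Put $a_i=m_i(A)$ and $f_i=\dim\operatorname{span}v_i(A)$. Then
$\sum_ia_i\ge0.99\alpha$, and $a_i=0$ when $f_i=0$. Since
$\sum_iq_if_i/d_i\le3/4$, some index with $f_i>0$ has
\[
a_i/f_i\ge1.32\,\alpha\,q_i/d_i.
\]
In particular $a_i\ge2^{-3\Lambda}$, so $a_i^{1/j}\ge0.99$.

Take $S=\sum_{z\in A}m_i(z)e_ze_z^{\mathsf T}$. It is positive semidefinite, with
trace $a_i$ and rank at most $f_i$. Therefore
\[
\sum_{z\in A}m_i(z)\,g(z)=\tr S^2\ge a_i^2/f_i.
\]
By convexity, $\sum_zm_i(z)g(z)^j\ge a_i(a_i/f_i)^j$. By~\eqref{eq:list}, some
$z_0\in L_i$ has $g(z_0)\ge0.99\,a_i/f_i$.

Before rounding, the corresponding measure $m'$ gives $A$ mass exactly $g(z_0)$.
Rounding removes at most $\alpha/J\le0.01\,\alpha q_i/d_i$ of it. Together
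with~\eqref{eq:iso}, this gives
\[
m'(A)\ge1.29\,\alpha\,q_i/d_i,\qquad |m'|\le1.133\,q_i/d_i.
\]
The first inequality shows that $m'$ is kept as a child. The two together give
$m'(A)/|m'|\ge1.1\alpha$.

If $\mu(A)\ge2^{-\kappa}|\mu|$ and the algorithm failed, then $8\kappa$ such steps
would give $A$ density at least $1.1^{8\kappa}2^{-\kappa}>1$. This is impossible,
which proves Lemma~\ref{lem:linear}.\qed

\end{document}
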